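\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kt}{\widetilde{\mathcal{K}}}
\newcommand{\Gt}{\widetilde{\mathcal{G}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\p}{\varpi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
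\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lrc}[1]{\lceil #1 \rceil}
\newcommand{\mat}[1]{\left[ \begin{matrix} #1 \end{matrix} \right]}
\newcommand{\smat}[1]{\left[ \begin{smallmatrix} #1 \end{smallmatrix} \right]}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{Branching Rules for Irreducible Representations of $\SL_2(k)$ in Every Residual Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any nonarchimedean local field. We decompose the restriction to a maximal compact subgroup of every irreducible smooth complex representation of $\SL_2(k)$, including the wild and exceptional supercuspidal representations that arise in residual characteristic two. The restriction is multiplicity-free. Beyond the depth of the representation, its components are induced from explicit characters. Their number in a given depth, and their occurrence in other representations, are determined by comparing Langlands parameters on a single ramification subgroup.
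\end{abstract}
\end{frontmatter}

\section{Introduction}

A branching rule records how an irreducible representation breaks up on a subgroup. For a reductive group over a local field and a maximal compact subgroup, it contains at once the types of the representation, the growth of its spaces of fixed vectors, and its behaviour near the identity. Complete answers are rare, largely because the representations of the compact group are themselves so little understood.

Let $k$ be a nonarchimedean local field with integer ring $\R$ and residual characteristic $p$. For $\GL_2(k)$ the problem was solved by W.~Casselman \cite{Casselman} and K.~Hansen \cite{Hansen}, following work of A.~Silberger \cite{Silberger} on $\mathrm{PGL}_2(k)$. For $\G=\SL_2(k)$ and $\K=\SL_2(\R)$, with $p\neq 2$, M.~Nevins solved it for principal series in \cite{Nevins2005} and for supercuspidal representations in \cite{Nevins2013}, in terms of J.~Shalika's representations of $\K$ \cite{Shalika}. She also determined the components shared by two supercuspidal representations, and showed that in a representation of depth $r$ all components of depth greater than $2r$ already occur in depth-zero representations. This pattern was developed in \cite{Nevins2011,Nevins2024}.

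Much less is known when $p=2$. Then Yu's construction is not exhaustive, there are exceptional supercuspidal representations, Shalika's classification does not apply, and $\R^\times/(\R^\times)^2$ may be infinite. Z.~Karaganis and M.~Nevins \cite{KN} recently obtained the branching rules of the supercuspidal representations of depth zero. They anticipate that the representations of $\K$ which they attach to nilpotent orbits account for all but a finite-dimensional part of any irreducible representation of $\G$. G.~Henniart and M.-F.~Vign\'eras \cite{HV} describe all irreducible representations on sufficiently small subgroups. Representations of $\K$ itself were constructed by A.~Nobs and J.~Wolfart \cite{NW} for $\R=\Z_2$, and for a range of levels over general $\R$ by M.~Hassain and P.~Singla \cite{HS}.

Here we give the branching rules of all irreducible representations of $\G$, with no hypothesis on $k$. Let $\pi$ be infinite-dimensional of depth $r$. Let $\sigma$ be the Langlands parameter of a lift of $\pi$ to $\GL_2(k)$, and let $s$ be the depth of $\Ad\,\sigma$. For an integer $d>r$ put
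\[
\nu(d)=\min\{2(d-r),\ d-s,\ d/2\}.
\]
Theorem~\ref{T:main} says that $\Res_\K\pi$ is multiplicity-free, and that the components of depth $d$ in the $L$-packet of $\pi$ are indexed by the dual of the group
\[
\X_d=\{\eta\in\widehat{\R^\times}\mid \eta^2=1,\ \sigma\otimes\eta\cong\sigma\text{ on the ramification group }\W^{\nu(d)}\}.
\]
It also says which of them belong to $\pi$. We count them in Proposition~\ref{P:count}, and realize each one as induced from an explicit character in Theorem~\ref{T:model}. Theorem~\ref{T:intertwining} gives a necessary and sufficient condition for two representations to share a component. Theorem~\ref{T:tail} confirms the expectation of \cite{KN}. It shows that for trivial central character the sharp uniform threshold is $2r+2\min\{r,\val(2)\}$ rather than $2r$; this is $4r$ in characteristic two.

The route through $\GL_2(k)$ is the one suggested in \cite{Nevins2013} and followed in \cite{KN}. The difficulty is to find the self-twists of the components of Casselman and Hansen. Our main new step, Theorem~\ref{T:layers}, is that two such components of depth $d$ are isomorphic exactly when their central characters agree and a Rankin--Selberg Swan conductor is less than $2d$. Its proof uses the Kirillov model and makes no distinction between tame and wild representations.

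Several of the tools are borrowed. Section~\ref{SS:layers} reproves results of \cite{Casselman,Hansen} in the form we need. Proposition~\ref{P:barnes} is a form of the $p$-adic Barnes identity of W.-C.~W.~Li \cite{Li} and of D.~Soudry's Bessel function formula \cite{Soudry}; we include a proof. Lemma~\ref{L:galois} follows ideas of V.~Heiermann \cite{Heiermann} and of C.~Bushnell and G.~Henniart \cite{BH17}. The inducing subgroups of Section~\ref{S:models} are modelled on Shalika's, and the extra unipotent elements needed for $p=2$ appear in the stabilizers computed in \cite{HS}.

Section~\ref{S:notation} fixes notation, and Section~\ref{S:reps} recalls what we need about representations of $\GL_2(k)$ and $\SL_2(k)$. In Section~\ref{S:restriction} we restrict to $\GL_2(\R)$ and compare the resulting components. The branching rules are proved in Section~\ref{S:branching} and made explicit in Section~\ref{S:models}. Section~\ref{S:intertwining} treats intertwining.

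\section{Notation and Background}\label{S:notation}

\subsection{General conventions}

The field $k$ has maximal ideal $\PP=\p\R$ and residue field of order $q$. We take $\val(\p)=1$ and put $e=\val(2)$, so that $e=0$ if $p$ is odd and $e=\infty$ if $k$ has characteristic two. For real $v$ let $\PP^v=\{x\mid\val(x)\ge v\}$, and for $n\geq1$ let $\U_n=1+\PP^n$. The measure $d^\times y$ gives $\R^\times$ volume one. Fix a character $\psi$ of $k$ that is trivial on $\PP$ but not on $\R$.

Characters are unitary unless we say otherwise. The \emph{depth} $\ell(\chi)$ of a character of $\R^\times$ or $k^\times$ is the least $n\geq0$ such that $\chi$ is trivial on $\U_{n+1}$. A character of $\R^\times$ is extended to $k^\times$ by $\chi(\p)=1$. We view characters of $k^\times$ as characters of matrix groups through the determinant, and of the Weil group through class field theory.

Put $\Gt=\GL_2(k)$ and $\Kt=\GL_2(\R)$, and let $\Kt_n$ and $\K_n$ be the principal congruence subgroups. The depth of an irreducible representation of $\K$ is the least $d\geq0$ such that $\K_{d+1}$ acts trivially. We write
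\[
n(c)=\mat{1&c\\0&1},\qquad a(u)=\mat{u&0\\0&1},\qquad w=\mat{0&1\\-1&0},
\]
and $N(S)=\{n(c)\mid c\in S\}$, $N=N(k)$. For $b\in k$, $\psi_b$ is the character $n(c)\mapsto\psi(bc)$. For a character $\theta$ of a subgroup we put $\theta^g(h)=\theta(g^{-1}hg)$.

The next lemma is standard; compare \cite[\S3]{KN}.

\begin{lemma}\label{L:squares}
If $x\in\R^\times$ and $i=\max\{\val(x-1),\val(x+1)\}$, then $\val(x^2-1)=i+\min\{i,e\}$. For $n\ge1$, the number of characters $\eta$ of $\R^\times/\U_n$ with $\eta^2=1$ is
\[
Q(n)=\begin{cases}q^{\lfloor n/2\rfloor}&\text{if }n\le 2e,\\ 2q^e&\text{if }n>2e.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $x+1$ and $x-1$ differ by $2$, the smaller of their valuations is $\min\{i,e\}$. Hence $x^2\in\U_n$ if and only if $x\in\U_{\lrc{n/2}}$ when $n\le2e$, and if and only if $x\in\pm\U_{n-e}$ when $n>2e$. A finite abelian group and its dual have equally many elements of square one.
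\end{proof}

For an irreducible representation $V$ of $\Kt$, let $\X(V)$ be the group of characters $\eta$ of $\R^\times$ with $V\otimes\eta\cong V$. Let $C(V)\subseteq\R^\times$ be their common kernel.

\begin{lemma}\label{L:clifford}
Let $V$ and $V'$ be irreducible representations of $\Kt$.
\begin{enumerate}
\item If they have a common $\K$-component, then $V'\cong V\otimes\eta$ for some $\eta$.
\item Suppose that the character $\psi_b$ of $N(\R)$ occurs exactly once in $V$, for each $b$ of valuation $-d$. Then $\Res_\K V$ is a sum of $|\X(V)|$ inequivalent irreducible representations of equal degree, each containing some such $\psi_b$. The characters $\psi_b$ and $\psi_{b'}$ occur in the same component if and only if $b/b'\in C(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ind_\K^{\Kt}\Res_\K V=\bigoplus_\eta V\otimes\eta$. This gives (1), and also $\dim\End_\K V=|\X(V)|$. The $\K$-components of $V$ are conjugate under $a(\R^\times)$ and have a common multiplicity, which is one under the hypothesis of (2). If $a(C)$ is the stabilizer of a component, then $V$ is induced from $\det^{-1}(C)$, so every character of $\R^\times/C$ lies in $\X(V)$. There are $|\X(V)|$ such characters, whence $C=C(V)$. Finally, $a(\R^\times)$ permutes the $\psi_b$ by scaling $b$.
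\end{proof}

\subsection{Ramification and local factors}

Let $\W$ be the Weil group of $k$ and $\W^v$, for $v>0$, its ramification groups in the upper numbering. The image of $\W^v$ in $k^\times$ is $\U_{\lrc v}$. If $\rho$ is a smooth finite-dimensional representation of $\W$, then $\rho(\W^x)=\rho(\W^v)$ for all $x$ slightly less than $v$. The \emph{depth} of $\rho$ is the least $r\ge0$ such that $\rho$ is trivial on $\W^v$ for all $v>r$. Its Swan conductor is
\begin{equation}\label{E:swan}
\sw(\rho)=\int_0^\infty\mathrm{codim}\,\rho^{\W^v}\,dv.
\end{equation}
For irreducible $\rho$ this is the product of the dimension and the depth. With our choice of $\psi$, the gamma factor of a semisimple $\rho$ has the form
\begin{equation}\label{E:gamma}
\gamma(z,\rho,\psi)=c\,X^{\sw(\rho)}\prod_\alpha\frac{1-\alpha X}{1-q\alpha X},\qquad X=q^{-z}.
\end{equation}
Here $c\neq0$, and $\alpha$ runs over the eigenvalues of Frobenius on the inertia invariants of $\rho$; see \cite[\S29]{BH06}.

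\section{Irreducible representations of $\SL_2(k)$}\label{S:reps}

\subsection{Standard representations of $\GL_2(k)$}

Call an irreducible representation $\Pi$ of $\Gt$ \emph{standard} if it is a unitary supercuspidal representation, or a principal series $\chi_1\times\chi_2$ induced from unitary characters. Write $\omega$ for its central character and $\sigma$ for its Langlands parameter, a two-dimensional semisimple representation of $\W$ with $\det\sigma=\omega$. The Langlands correspondence respects twists and the gamma factors of pairs \cite{Kutzko,LRS,HT,Henniart}.

The depth $r$ of $\Pi$ is that of $\sigma$, so $\ell(\omega)\le r$. We say that $\Pi$ is \emph{minimal} if no twist of it has smaller depth. Every standard principal series is a twist of some $\one\times\chi$, which is minimal of depth $\ell(\chi)$. The corresponding data for a second representation $\Pi'$ will carry primes.

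We realize $\Pi$ in its Kirillov model \cite[\S2]{JL}. This is a space of functions on $k^\times$ that contains $C_c^\infty(k^\times)$, and equals it if $\Pi$ is supercuspidal. The action satisfies
\[
(a(u)\xi)(y)=\xi(uy),\qquad (n(c)\xi)(y)=\psi(cy)\xi(y).
\]
Each $\xi$ vanishes for large $|y|$ and is $O(|y|^{1/2-\delta})$ for every $\delta>0$. The inner product of $L^2(k^\times,d^\times y)$ is $\Gt$-invariant.

Let $\one_j$ be the characteristic function of $\p^j\R^\times$. For a character $\chi$ of $\R^\times$, expand
\[
\gamma(z,\Pi\otimes\chi,\psi)=\sum_i\gamma_i(\chi)Y^i,\qquad Y=q^{1/2-z},
\]
for large $|Y|$. The functional equation \cite[Theorem 2.18]{JL} states that
\[
\int (w\xi)(y)(\omega\chi)^{-1}(y)|y|^{\frac12-z}d^\times y=\gamma(z,\Pi\otimes\chi,\psi)\int\xi(y)\chi(y)|y|^{z-\frac12}d^\times y.
\]
Take $\xi=\chi^{-1}\one_j$. Then $w\xi$ transforms under $a(\R^\times)$ by $\omega\chi$, and comparing coefficients gives
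\begin{equation}\label{E:w}
w(\chi^{-1}\one_j)=\omega\chi\sum_i\gamma_i(\chi)\one_{-i-j}.
\end{equation}
By \eqref{E:swan} and \eqref{E:gamma} we have the following.
\begin{itemize}
\item[(G1)] $\gamma_i(\chi)=0$ for $i>\sw(\sigma\otimes\chi)$. Moreover $\sw(\sigma\otimes\chi)\le2\max\{r,\ell(\chi)\}$, with equality if $\ell(\chi)>r$.
\item[(G2)] If $\Pi$ is supercuspidal or $\ell(\chi)>r$, then $\gamma_i(\chi)$ is nonzero only for $i=\sw(\sigma\otimes\chi)$. It then equals $\ep(\Pi,\chi):=\ep(\frac12,\Pi\otimes\chi,\psi)$, which has modulus one.
\end{itemize}
We shall also use stability \cite[Proposition 3.8]{JL}: if $\omega=\omega'$, then $\ep(\Pi,\chi)=\ep(\Pi',\chi)$ whenever $\ell(\chi)$ is large enough.

\subsection{Restriction to $\SL_2(k)$}\label{SS:packets}

We recall the following from \cite[\S2]{LL} and, for arbitrary $k$, from \cite[\S4]{HV}. The group $\X$ of characters $\eta$ of $k^\times$ with $\Pi\otimes\eta\cong\Pi$ has order $1$, $2$ or $4$. The restriction of $\Pi$ to $\G$ is a sum of $|\X|$ inequivalent irreducible representations, which form an $L$-packet. By uniqueness of the Kirillov model, the isomorphism attached to $\eta\in\X$ is multiplication by the function $\eta$. So each summand $\pi$ consists of those functions in the model that are supported on one coset $O(\pi)$ of $\bigcap_{\eta\in\X}\ker\eta$. Equivalently, $O(\pi)$ is the set of $b\in k^\times$ for which $\pi$ has a $\psi_b$-Whittaker model. Put
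\[
O_d(\pi)=O(\pi)\cap\p^{-d}\R^\times.
\]
Twisting $\Pi$ does not change the packet, so we may take $\Pi$ minimal, and of the form $\one\times\chi$ if it is not supercuspidal. We then call $\Pi$ a \emph{minimal lift} of $\pi$, and $r$ the depth of $\pi$.

Every supercuspidal representation of $\G$ arises in this way. The infinite-dimensional irreducible representations that do not arise are the non-unitarily induced irreducible principal series and the Steinberg representation.

A principal series, induced from a quasi-character $\chi_0$, has the same restriction to $\K$ as $\one\times\chi$ for any $\chi$ agreeing with $\chi_0$ on $\R^\times$. When it is irreducible we choose such a $\chi$, not of order two, and put $\Pi=\one\times\chi$ and $O(\pi)=k^\times$. For the Steinberg representation we do the same with $\chi=\one$, and delete the trivial representation of $\K$. It therefore suffices to give proofs for summands of standard representations.

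\section{Restriction to $\GL_2(\R)$}\label{S:restriction}

In this section $\Pi$ and $\Pi'$ are standard, but not necessarily minimal.

\subsection{The components of depth greater than $r$}\label{SS:layers}

For an integer $n>r$, the group $\Kt_n$ is generated by $N(\PP^n)$, $wN(\PP^n)w^{-1}$, $a(\U_n)$ and scalars that act trivially. Hence
\begin{equation}\label{E:fixed}
\Pi^{\Kt_n}=\{\xi\mid \xi\text{ is $\U_n$-invariant, and $\xi$, $w\xi$ are supported on }\PP^{1-n}\}.
\end{equation}
For an integer $d>r$, let $\Pi_d$ be the orthogonal complement of $\Pi^{\Kt_d}$ in $\Pi^{\Kt_{d+1}}$.

For $b$ of valuation $-d$, let $\xi_b$ be the characteristic function of $b\,\U_{d+1}=b+\PP$, and let $E_d$ be the span of these functions. Write $E_d=E_d^0\oplus E_d^1$, where $E_d^0$ is spanned by the $\chi\one_{-d}$ with $\ell(\chi)<d$, and $E_d^1$ by those with $\ell(\chi)=d$. From \eqref{E:w}, (G1) and (G2) we obtain
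\begin{equation}\label{E:wE}
w(\chi^{-1}\one_{-d})=\ep(\Pi,\chi)\,\omega\chi\one_{-d}\quad\text{if }\ell(\chi)=d.
\end{equation}
Thus $wE_d^1=E_d^1$. By (G1), the functions in $wE_d^0$ are supported on $\PP^{1-d}$.

\begin{proposition}\label{P:layer}
For $d>r$ we have $\Pi_d=E_d\oplus wE_d^0$. This is an irreducible representation of $\Kt$ of degree $(q^2-1)q^{d-1}$. For $b$ of valuation $-d$, its $\psi_b$-eigenspace under $N(\R)$ is the line through $\xi_b$.
\end{proposition}

\begin{proof}
By \eqref{E:fixed}, $E_d$ lies in $\Pi^{\Kt_{d+1}}$ and is orthogonal to $\Pi^{\Kt_d}$. So $\Pi_d$ contains $E_d+wE_d=E_d\oplus wE_d^0$.

Let $\xi\in\Pi_d$ be orthogonal to this space. Then $\xi$ and $w\xi$ are supported on $\PP^{1-d}$. Suppose $\ell(\chi)=d$. For $j\le-d$, $\xi$ is orthogonal to $\chi^{-1}\one_j$ by its support. For $j>-d$ the same holds, because $w(\chi^{-1}\one_j)$ is supported in valuation $-2d-j<-d$ and so is orthogonal to $w\xi$. Thus $\xi$ is $\U_d$-invariant. By \eqref{E:fixed} it lies in $\Pi^{\Kt_d}$, so it is zero. The degree of $\Pi_d$ is therefore $(q-1)q^d+(q-1)q^{d-1}$.

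A $\psi_b$-eigenvector is supported on $b+\PP$, so in $\Pi_d$ it is a multiple of $\xi_b$. If $0\ne\xi\in\Pi_d$, then $\xi$ or $w\xi$ is not supported on $\PP^{1-d}$. Hence any nonzero subrepresentation contains some $\xi_b$. It then contains $E_d$, and so all of $\Pi_d$.
\end{proof}

\begin{lemma}\label{L:twist}
Let $d>r,r'$. If $\ell(\eta)<d$, then $(\Pi\otimes\eta)_d=\Pi_d\otimes\eta$. If $\Pi_d\otimes\eta\cong\Pi'_d$, then $\ell(\eta)<d$.
\end{lemma}

\begin{proof}
In the first case $\eta$ is trivial on $\Kt_d$. For the second, Proposition~\ref{P:layer} shows that a character of $a(\R^\times)$ occurs twice in $\Pi'_d$ exactly when its depth is less than $d$. The character $\eta$ occurs twice in $\Pi_d\otimes\eta$.
\end{proof}

\begin{proposition}\label{P:converse}
Suppose $\omega=\omega'$ and $d>r,r'$. Then $\Pi_d\cong\Pi'_d$ if and only if $\ep(\Pi,\chi)=\ep(\Pi',\chi)$ for all characters $\chi$ of $\R^\times$ of depth $d$.
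\end{proposition}

\begin{proof}
An isomorphism preserves the line through each $\xi_b$ and commutes with $a(\R^\times)$, so it is a scalar on $E_d$. Now \eqref{E:wE} gives the equality of the epsilon factors.

Conversely, assume this equality. Define a linear bijection $A\colon\Pi_d\to\Pi_d'$ to be the identity on $E_d$ and to send $\Pi(w)\xi$ to $\Pi'(w)\xi$ for $\xi\in E_d^0$. By \eqref{E:wE}, and since $w^2$ is central, $A$ commutes with $w$. It commutes with the diagonal matrices of $\Kt$, and on $E_d$ with all the upper triangular ones. Since the units generate $\R$ additively, it remains to treat $n(c)$ on $wE_d^0$, for $c\in\R^\times$.

For such $c$ we have $n(c)w=w\beta w\,n(-c^{-1})$ with $\beta\in\Kt$ upper triangular. If $\xi\in E_d^0$, the function $\psi(-y/c)\xi(y)$ has average zero over each coset of $\U_d$. Hence $n(-c^{-1})\xi\in E_d^1$, and so $w\,n(-c^{-1})\xi\in E_d$. Thus $A$ commutes with each of the four factors of $w\beta w\,n(-c^{-1})$ as they are applied in turn to $\xi$. This gives $A(n(c)w\xi)=n(c)A(w\xi)$.
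\end{proof}

\subsection{A Barnes identity}

Suppose $\omega=\omega'$, and put
\[
S_i=\sum_\chi\gamma_i(\chi)\overline{\gamma'_i(\chi)}.
\]
The sum is over the characters of $\R^\times$, and is finite by (G1) and (G2).

\begin{proposition}\label{P:barnes}
There is a constant $c\ne0$ such that for $\frac12<\mathrm{Re}\,z<1$ and $X=q^{-z}$,
\[
\sum_{i\in\Z}S_iX^i=c\,\gamma(z,\sigma\otimes\check\sigma',\psi)\,\frac{1-q^2X^2}{1-qX^2}.
\]
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a nonzero constant independent of $z$. Let $W$ and $W'$ be the Whittaker functions of $\one_0$ in $\Pi$ and $\Pi'$, so that $W(a(y)g)=(g\one_0)(y)$. Then $F=W\overline{W'}$ is invariant on the left under $N$ and the centre. For $\Phi\in C_c^\infty(k^2)$ set
\[
Z(z,\Phi)=\int_{N\backslash\Gt}F(g)\Phi((0,1)g)|\det g|^z\,dg.
\]
Jacquet's functional equation \cite[Theorem 14.8]{Jacquet} reads
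\begin{equation}\label{E:RS}
Z(1-z,\hat\Phi)\doteq\gamma(z,\sigma\otimes\check\sigma',\psi)\,Z(z,\Phi),
\end{equation}
where $\hat\Phi(x,y)=\iint\Phi(u,v)\psi(yu-xv)\,du\,dv$.

For $g\in\G$ with bottom row $\mathbf v$, put
\[
h_z(\mathbf v)=\int F(a(y)g)|y|^{z-1}d^\times y.
\]
This converges absolutely for $\mathrm{Re}\,z>0$. It satisfies $h_z(\lambda\mathbf v)=|\lambda|^{2z-2}h_z(\mathbf v)$ and $h_z(0,1)=1$, and we have $Z(z,\Phi)\doteq\int_{k^2}h_z\Phi$. The same homogeneity holds with $|F|$ in place of $F$, so all the integrals below converge absolutely for $\frac12<\mathrm{Re}\,z<1$.

Choose $n\ge1$ such that $F$ is right $\Kt_n$-invariant, and let $\Phi$ be the characteristic function of $\PP^n\times\U_n$. Then $Z(z,\Phi)\doteq1$, and \eqref{E:RS} becomes
\[
\gamma(z,\sigma\otimes\check\sigma',\psi)\doteq\int_{\PP^{1-n}}\int_{\PP^{1-n}}h_{1-z}(x,y)\psi(-x)\,dx\,dy.
\]
If $y\notin\PP^{1-n}$, then $h_{1-z}(x,y)$ is invariant under translation of $x$ by $\R$, and the integral over $x$ vanishes. So we may let $y$ run over all of $k$. By homogeneity the double integral is then
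\[
\int_{\PP^{1-n}}|x|^{1-2z}\psi(-x)\,dx\int_kh_{1-z}(1,c)\,dc.
\]
With $\R$ given volume one, the first factor is
\[
-q^{-1}+(1-q^{-1})\sum_{j\geq1}(qX)^{-2j}=\frac{1-qX^2}{q^2X^2-1}.
\]
The second factor is $\iint F(a(y)wn(c))|y|^{-z}\,dc\,d^\times y$.

To evaluate it, define the Bessel function $\mathcal B(y)=\omega(y)\sum_\chi\gamma_i(\chi)\chi(y)$, where $i=-\val(y)$. For $\xi\in C_c^\infty(k^\times)$ we have
\[
(w\xi)(y)=\int\mathcal B(yu)\omega(u)^{-1}\xi(u)\,d^\times u,
\]
since for $\xi=\chi^{-1}\one_j$ this is \eqref{E:w}. Hence
\[
W(a(y)wn(c))=\int_{\R^\times}\mathcal B(yu)\omega(u)^{-1}\psi(cu)\,d^\times u.
\]
By Plancherel's formula on $k$ and orthogonality of characters,
\[
\int_kF(a(y)wn(c))\,dc\doteq\int_{\R^\times}\mathcal B(yu)\overline{\mathcal B'(yu)}\,d^\times u=S_i,
\]
with a constant independent of $y$. As $|y|^{-z}=X^i$, the second factor is a constant multiple of $\sum_iS_iX^i$.
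\end{proof}

\subsection{Equivalences among the components}

Let $r_0\le r$ be the least depth of a twist of $\Pi$. Write $\sigma\otimes\check\sigma=\one\oplus\Ad\,\sigma$, and let $s$ be the depth of $\Ad\,\sigma$. The following known formula (compare \cite{BHK}) is a quick consequence of the Barnes identity.

\begin{lemma}\label{L:adjoint}
We have $\sw(\sigma\otimes\check\sigma)=2r_0$.
\end{lemma}

\begin{proof}
If $\sigma=\chi_1\oplus\chi_2$, both sides equal $2\ell(\chi_1/\chi_2)$. If $\Pi$ is supercuspidal, take $\Pi'=\Pi$. By (G2), $S_i$ is the number of $\chi$ with $\sw(\sigma\otimes\chi)=i$. So $\sum S_iX^i$ is a power series that vanishes to order $2r_0$ at $X=0$. By Proposition~\ref{P:barnes} and \eqref{E:gamma}, this order is $\sw(\sigma\otimes\check\sigma)$.
\end{proof}

For $d>r_0$ define
\begin{equation}\label{E:nu}
\nu(d)=\min\{2(d-r_0),\ d-s,\ d/2\}.
\end{equation}

\begin{lemma}\label{L:galois}
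Let $d>r_0$. Then $\nu(d)>0$. If $\omega=\omega'$ on $\R^\times$, then $\sw(\sigma\otimes\check\sigma')<2d$ if and only if $\sigma\cong\sigma'$ on $\W^{\nu(d)}$.
\end{lemma}

\begin{proof}
The function $g(x)=4-\dim\End_{\W^x}\sigma$ is nonincreasing, with values in $\{3,2,0\}$. So there is an $s_1\le s$ such that $g$ is $3$ on $(0,s_1]$, is $2$ on $(s_1,s]$, and is $0$ beyond $s$. By Lemma~\ref{L:adjoint}, $s_1+2s=2r_0$. In particular $s\le r_0$, so $\nu(d)>0$. Put
\begin{align*}
f(v)=4v+\int_v^\infty g(x)\,dx&=v+\max\{v,s_1\}+2\max\{v,s\}\\
&=\max\{v+2r_0,\ 2v+2s,\ 4v\}.
\end{align*}
Then $f(\nu)=2d$ for $\nu=\nu(d)$.

Two semisimple two-dimensional representations with the same determinant and a common constituent are isomorphic. So the integrand in \eqref{E:swan} for $\sigma\otimes\check\sigma'$ equals $g(x)$ if $\sigma\cong\sigma'$ on $\W^x$, and equals $4$ otherwise.

If $\sigma\not\cong\sigma'$ on $\W^\nu$, the integrand is $4$ on $(0,\nu]$, and so $\sw(\sigma\otimes\check\sigma')\ge f(\nu)$. If $\sigma\cong\sigma'$ on $\W^\nu$, then the same is true on $\W^x$ for some $x<\nu$. Hence $\sw(\sigma\otimes\check\sigma')\le f(x)<f(\nu)$.
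\end{proof}

\begin{theorem}\label{T:layers}
Let $\Pi$ and $\Pi'$ be standard of depth less than $d$. The following are equivalent.
\begin{enumerate}
\item $\Pi_d\cong\Pi'_d$.
\item $\omega=\omega'$ on $\R^\times$, and $\sw(\sigma\otimes\check\sigma')<2d$.
\item $\omega=\omega'$ on $\R^\times$, and $\sigma\cong\sigma'$ on $\W^{\nu(d)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:galois} it suffices to compare (1) and (2). Both imply $\omega=\omega'$ on $\R^\times$, and neither is affected by an unramified twist of $\Pi'$. So we assume $\omega=\omega'$, and put $D=\sw(\sigma\otimes\check\sigma')$.

Suppose first that $\sigma\otimes\check\sigma'$ has nonzero inertia invariants. If $\sigma$ or $\sigma'$ is irreducible, an eigenvector of Frobenius shows that they differ by an unramified twist. If both are sums of characters, the two pairs of characters have one member in common on $\R^\times$, and hence both. In either case $\Pi$ and $\Pi'$ are isomorphic on $\Kt$, and $D=2r_0<2d$ by Lemma~\ref{L:adjoint}. Thus (1) and (2) both hold.

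Otherwise the gamma factor is a monomial of degree $D$, and Proposition~\ref{P:barnes} gives
\begin{equation}\label{E:series}
\sum_iS_iX^i=cX^D\Bigl(1+(1-q)\sum_{j\ge1}q^jX^{2j}\Bigr),\qquad c\neq0.
\end{equation}
For any integer $n>r,r'$, (G1) and (G2) show that
\[
S_{2n}=\sum_{\ell(\chi)=n}\ep(\Pi,\chi)\overline{\ep(\Pi',\chi)}.
\]
This is a sum of $N_n=(q-1)^2q^{n-1}$ numbers of modulus one. By Proposition~\ref{P:converse}, $\Pi_n\cong\Pi'_n$ if and only if $S_{2n}=N_n$. By stability this holds for all large $n$. Therefore $D$ is even and $c(1-q)q^{n-D/2}=N_n$ for every $n\geq1$. Now \eqref{E:series} yields
\[
\frac{S_{2d}}{N_d}=\begin{cases}1&\text{if }2d>D,\\-1/(q-1)&\text{if }2d=D,\\0&\text{if }2d<D,\end{cases}
\]
so (1) holds exactly when $2d>D$.
\end{proof}

\section{Branching rules}\label{S:branching}

From now on $\Pi$ is a minimal lift of $\pi$, so that $r_0=r$.

\subsection{Components of depth greater than $r$}

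For an integer $d>r$ put
\begin{equation}\label{E:Xd}
\X_d=\{\eta\in\widehat{\R^\times}\mid\eta^2=1,\ \sigma\otimes\eta\cong\sigma\text{ on }\W^{\nu(d)}\},\qquad C_d=\bigcap_{\eta\in\X_d}\ker\eta.
\end{equation}
For $b$ of valuation $-d$, let $\tau_b(\Pi)$ be the representation of $\K$ generated by $\xi_b$.

\begin{proposition}\label{P:high}
We have $\X(\Pi_d)=\X_d$. The restriction of $\Pi_d$ to $\K$ is the direct sum of the $\tau_b(\Pi)$, for $b\in\p^{-d}\R^\times/C_d$. These are irreducible and inequivalent, of depth $d$ and degree $(q^2-1)q^{d-1}/|\X_d|$. Moreover $\tau_b(\Pi)\subset\pi$ if and only if $b\in O(\pi)$.
\end{proposition}

\begin{proof}
If $\eta\in\X(\Pi_d)$, then $\ell(\eta)<d$ by Lemma~\ref{L:twist}. The same is true if $\eta\in\X_d$, since $\sigma$ is trivial on $\W^d\subseteq\W^{\nu(d)}$. For $\ell(\eta)<d$, Lemma~\ref{L:twist} and Theorem~\ref{T:layers}, applied to $\Pi'=\Pi\otimes\eta$, show that the two conditions are equivalent.

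The decomposition now follows from Lemma~\ref{L:clifford} and Proposition~\ref{P:layer}. The depth is $d$ because $N(\PP^d)$ acts nontrivially on $\xi_b$. Elements of $\X$ have depth at most $r$, so $O(\pi)$ is stable under $\U_{d+1}$. Hence $\xi_b$ lies in the member $\pi$ of the packet for which $b\in O(\pi)$.
\end{proof}

Recall that a supercuspidal $\Pi$ is \emph{exceptional} if $\sigma$ is not induced from a character. This occurs only for $p=2$.

\begin{proposition}\label{P:count}
Put $\nu=\nu(d)$. Then $|\X_d|=\iota_d\,Q(\lrc\nu)$ with $\iota_d\in\{1,2,4\}$.
\begin{enumerate}
\item If $d>2s$, then $\nu=d/2$ and $\iota_d=1$.
\item If $\Pi$ is exceptional, then $\nu=\min\{2(d-r),d/2\}$ and $\iota_d=1$.
\item If $\sigma=\one\oplus\chi$, then $\X_d$ consists of the $\eta$ with $\eta^2=1$ such that $\eta$ or $\eta\chi$ has depth less than $\nu$.
\item Suppose $\sigma$ is induced from a character $\vartheta$ of a quadratic extension $E$, with Weil group $\W_E$ and quadratic character $\omega_E$. Then $\X_d$ consists of the $\eta$ with $\eta^2=1$ such that either $\eta$ or $\eta\omega_E$ has depth less than $\nu$, or $\eta$ agrees with $\vartheta/\bar\vartheta$ on $\W^\nu\cap\W_E$. Here $\bar\vartheta$ is the Galois conjugate of $\vartheta$.
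\end{enumerate}
\end{proposition}

\begin{proof}
As in the proof of Lemma~\ref{L:galois}, a character $\eta$ with $\eta^2=1$ lies in $\X_d$ if and only if its restriction to $\W^\nu$ occurs in $\sigma\otimes\check\sigma$. So restriction to $\W^\nu$ maps $\X_d$ onto a $2$-group of order $\iota_d\le4$, with kernel of order $Q(\lrc\nu)$.

If $d>2s$, then $f(d/2)=2d$ in the notation of that proof, so $\nu=d/2>s$. Thus $\W^\nu$ acts trivially on $\sigma\otimes\check\sigma$, which gives (1).

In (2), $\sigma$ has no nontrivial self-twist, so $\Ad\,\sigma$ is irreducible. By Lemma~\ref{L:adjoint}, $s=2r/3$. Then $d-s$ is a weighted average of the other two terms of \eqref{E:nu}, and may be omitted. Suppose $\eta\in\X_d$ is nontrivial on $\W^\nu$. Its isotypic space in $\Res_{\W^\nu}\Ad\,\sigma$ is nonzero and $\W$-stable, so it is the whole space. Taking determinants gives $\eta^3=1$ on $\W^\nu$, a contradiction.

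In (3) and (4), $\Ad\,\sigma$ equals $\one\oplus\chi\oplus\chi^{-1}$ and $\omega_E\oplus\Ind(\vartheta/\bar\vartheta)$ respectively, and we apply the first sentence of the proof.
\end{proof}

\subsection{Components of depth at most $r$}

Put $n=\lfloor r\rfloor+1$ and $\pi_{\le r}=\pi\cap\Pi^{\Kt_n}$. By Proposition~\ref{P:high}, this is the sum of all $\K$-components of $\pi$ of depth at most $r$. Let $B_0$ be the upper triangular subgroup of $\K$.

\begin{proposition}\label{P:low}
\begin{enumerate}
\item Let $\pi$ be supercuspidal. If $r\notin\Z$ or $O_r(\pi)=\emptyset$, then $\pi_{\le r}=0$. Otherwise $\pi_{\le r}$ is irreducible of degree $2(q-1)q^r/|\X|$, and $\pi\cong\cind_\K^\G\pi_{\le r}$.
\item Let $\Pi=\one\times\chi$. Then $\Pi^{\Kt_n}\cong\Ind_{B_0\K_n}^\K\chi$, of degree $(q+1)q^r$. This is irreducible unless $\chi^2$ is unramified, in which case it is a sum of two inequivalent irreducible representations. If $\chi$ has order two, each member of the packet contains one of them. These have equal degree if $\chi$ is ramified. If $\chi$ is unramified they have degrees $1$ and $q$, and the latter lies in the member with $1\in O(\pi)$.
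\end{enumerate}
\end{proposition}

\begin{proof}
(1) By minimality, $\sw(\sigma\otimes\chi)=2r$ whenever $\ell(\chi)\le r$. By \eqref{E:w} and \eqref{E:fixed}, $\Pi^{\Kt_n}$ is spanned by the $\chi\one_j$ with $\ell(\chi)\le r$ and $-\lfloor r\rfloor\le j\le\lfloor r\rfloor-2r$. So it is zero if $r\notin\Z$. If $r\in\Z$, it is the span $E_r$ of the $\xi_b$ with $\val(b)=-r$, which is irreducible already under the upper triangular subgroup of $\Kt$.

For $r\in\Z$, $\Pi$ is compactly induced from a representation of $k^\times\Kt$ that is trivial on $\Kt_{r+1}$ \cite[\S\S11, 14--15]{BH06}. This representation must be $E_r$. It follows that restriction to $\R^\times$ maps $\X$ onto $\X(E_r)$, with kernel the two unramified characters of square one. By Lemma~\ref{L:clifford}, the nonzero spaces $\pi\cap E_r$ are the $|\X|/2$ irreducible $\K$-components of $E_r$. Finally, $\cind_\K^\G\pi_{\le r}$ embeds in $\Pi$ as the $\G$-span of $\pi_{\le r}$, which is $\pi$.

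(2) Let $f$ be an $N(\R)$-fixed vector of $\Ind_{B_0\K_n}^\K\chi$. Suppose $1\le\val(c)\le r$, and choose $x\in\R$ with $cx\in\PP^r$ and $\chi(1+cx)\ne1$. The identity
\[
\mat{1&0\\c&1}n(x)=\mat{(1+cx)^{-1}&x\\0&1+cx}\mat{1&0\\c(1+cx)^{-1}&1}
\]
shows that $f$ vanishes at $\smat{1&0\\c&1}$. So $f$ is supported on $B_0\K_n\cup B_0wB_0$. The $N(\R)$-fixed space therefore has dimension two, and the diagonal torus acts on it by $\chi\oplus\chi^{-1}$. By Frobenius reciprocity the commuting algebra has dimension two if $\chi^2$ is unramified, and one otherwise.

Let $\chi$ have order two. If $\chi$ is ramified, an element of $\Kt$ exchanges the two members of the packet. If $\chi$ is unramified, they are exchanged by $\smat{0&1\\\p&0}$, which normalizes an Iwahori subgroup. In both cases each member meets $\Pi^{\Kt_n}$. In the unramified case the two components are the trivial and Steinberg representations of $\K/\K_1$. The latter contains a $\psi_1$-eigenvector, which is supported on $\U_1$.
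\end{proof}

Components of different depths are inequivalent. So Propositions~\ref{P:high} and \ref{P:low}, with the reductions of Section~\ref{SS:packets}, prove our main result.

\begin{theorem}[Branching Rules for Irreducible Representations]\label{T:main}
Let $k$ be any nonarchimedean local field. Let $\pi$ be an infinite-dimensional irreducible smooth representation of $\SL_2(k)$, of depth $r$ and with minimal lift $\Pi$. Then $\Res_\K\pi$ is multiplicity-free, and
\[
\Res_\K\pi\cong\pi_{\le r}\oplus\bigoplus_{d>r}\ \bigoplus_{b\in O_d(\pi)/C_d}\tau_b(\Pi).
\]
Here $C_d$ is given by \eqref{E:Xd}, and each $\tau_b(\Pi)$ is irreducible of depth $d$ and degree $(q^2-1)q^{d-1}/|\X_d|$. The summand $\pi_{\le r}$ is given by Proposition~\ref{P:low}; for the Steinberg representation it is irreducible of degree $q$.
\end{theorem}

The other conjugacy class of maximal compact subgroups is reached by conjugating by $a(\p)$, which replaces $O(\pi)$ by $\p\,O(\pi)$.

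\begin{remark}
For odd $p$ we always have $|\X_d|=2$, as in \cite{Nevins2005,Nevins2013}. For $p=2$ and $r=0$, Proposition~\ref{P:count}(1) recovers the count of \cite{KN}. In general the count is not a function of $r$ and $d$ alone. For example, take $k=\mathbb Q_2$, $r=5/2$ and $d=3$. An exceptional representation has one component of depth $3$, of degree $12$. The packet attached to the biquadratic field $\mathbb Q_2(\sqrt{-1},\sqrt2)$ has four, each of degree $3$.
\end{remark}

\section{The components as induced representations}\label{S:models}

Fix $d>r$ and $b$ of valuation $-d$. Put $m=\lrc{d/2}$ and $m'=d+1-m$.

\subsection{The inducing data}

For $t\in\PP^{-r}$ and $\Delta\in\PP^{-2r}$, to be chosen below, set
\[
\Gamma=\mat{0&-\Delta/b\\b&t},\qquad H=\mat{\U_m&\PP^{m'}\\\PP^m&\U_m}.
\]
The group $H$ contains $\Kt_d$, and is normal in the Iwahori subgroup $\I$ of matrices in $\Kt$ that are lower triangular modulo $\PP$. We have $\Gamma/b\equiv\smat{0&0\\1&0}$ modulo $\PP$. Since also $2m\ge d$ and $m+m'=d+1$, the formula
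\[
\Psi_\Gamma(h)=\psi(\Tr(\Gamma(h-1)))
\]
defines a character of $H$, trivial on $\Kt_{d+1}$. The centralizer of $\Gamma$ in $\Kt$ is
\[
T=\{x+y\Gamma/b\mid x\in\R^\times,\ y\in\R\}\subset\I.
\]
Put $J=TH$.

\begin{lemma}\label{L:J}
Let $\M$ be the group of matrices $\smat{1&c\\0&u}$ with $c\in\PP$ and $u\in\R^\times$. Then $\I=\M T$ and $J=(\M\cap H)T$, and $N\cap J=N(\PP^{m'})$. The group $J$ is the stabilizer of $\Psi_\Gamma$ in $\I$, and has index $(q^2-1)q^{d-1}$ in $\Kt$.
\end{lemma}

\begin{proof}
The first column of $x+y\Gamma/b$ has entries $x,y$, and $\M$ is the stabilizer in $\I$ of the first basis vector. So $\I=\M T$, $\M\cap T=1$ and $H=(\M\cap H)(T\cap H)$. This gives the descriptions of $J$ and $N\cap J$. It also gives $[\I:J]=[\M:\M\cap H]=(q-1)q^{d-1}$.

For $g=\smat{1&c\\0&u}$, the first column of $g\Gamma g^{-1}$ has entries $bc$ and $bu$. The character $\Psi_\Gamma^g$ determines these modulo $\PP^{1-m}$ and $\PP^{1-m'}$ respectively. So $\Psi_\Gamma^g=\Psi_\Gamma$ forces $c\in\PP^{m'}$ and $u\in\U_m$, that is, $g\in H$.
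\end{proof}

We now choose $t$, $\Delta$ and a character $\phi$ of $T$.

\emph{(a) Principal series.} If $\Pi=\one\times\chi$, take $\Delta=0$ and $t\in\PP^{-r}$ such that $\chi(1+x)=\psi(tx)$ for $x\in\PP^m$. Put $\phi(x+y\Gamma/b)=\chi(x+yt/b)$.

\emph{(b) Supercuspidal, $r=0$.} By Theorem~\ref{T:layers}, $\Pi_d\cong(\one\times\omega)_d$. We use the data of $\one\times\omega$.

\emph{(c) Supercuspidal, $r>0$.} We use the cuspidal type of $\Pi$, as described in \cite[\S\S13--16]{BH06}. It involves a quadratic field $E=k[\Gamma_0]\subset M_2(k)$, possibly inseparable, where $\Gamma_0$ is minimal over $k$:
\[
\val(x+y\Gamma_0)=\min\{\val(x),\val(y)-r\}\qquad(x,y\in k).
\]
Identify $k^2$ with $E$. For $v>0$, let $G_v$ be the group of $g$ such that $g-1$ raises valuations by at least $v$, and define $G_{v+}$ using strict inequality. Then
\[
\Pi\cong\cind_{E^\times G_{r/2}}^{\Gt}\Lambda.
\]
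The group $G_{r/2+}$ acts on $\Lambda$ by the scalars $\psi(\Tr(\Gamma_0(g-1)))$, and $k^\times(1+\PP_E)$ acts by a character $\phi$.

Let $t$ and $\Delta$ be the trace and determinant of $\Gamma_0$. After conjugating the type we may assume $\Gamma_0=\Gamma$. The standard basis of $k^2$ then corresponds to $1,\Gamma/b\in E$, of valuations $0$ and $d-r$, so that
\begin{equation}\label{E:Gv}
G_v=1+\mat{\PP^v&\PP^{v+d-r}\\\PP^{v-d+r}&\PP^v}.
\end{equation}
Since $d>r$, we have $T\subset k^\times(1+\PP_E)$, and we restrict $\phi$ to $T$.

\medskip
In each case $\phi$ and $\Psi_\Gamma$ agree on $T\cap H$. In (c) this is because $m>r/2$, so that $T\cap H\subset G_{r/2+}$. Together they define a character $\theta$ of $J$.

\begin{proposition}\label{P:induced}
We have $\Pi_d\cong\Ind_J^{\Kt}\theta$.
\end{proposition}

\begin{proof}
A $\theta$-eigenvector in $\Pi$ is fixed by $\Kt_{d+1}$ and transforms by a nontrivial character of $\Kt_d$, so it lies in $\Pi_d$. By Proposition~\ref{P:layer} and the index in Lemma~\ref{L:J}, it suffices to find one. Case (b) reduces to case (a).

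In case (a), $\Res_{\Kt}\Pi$ is induced from the character $g\mapsto\chi(g_{22})$ of the lower triangular subgroup $\bar B$ of $\Kt$. This character agrees with $\theta$ on $\bar B\cap J=T(\bar B\cap H)$. So there is a $\theta$-eigenvector supported on $\bar BJ$.

In case (c), suppose $n(c)=xg$ with $x\in E^\times$ and $g\in G_{r/2}$. Applying both sides to the first basis vector shows that $\val(x^{-1}-1)\geq r/2$, so $x\in G_{r/2}$. By \eqref{E:Gv},
\[
N\cap E^\times G_{r/2}=N(\PP^{d-r/2}).
\]
We claim that $\psi_b$ occurs in the restriction of $\Lambda$ to this group. The subgroup $N\cap G_{r/2+}$ acts by $\psi_b$, which proves the claim if $r/2\notin\Z$. If $r/2\in\Z$, the extensions of $\psi_b$ from this subgroup are the $\psi_{b'}$ with $b'\in b\,\U_{r/2}$. These are permuted transitively by $a(\U_{r/2})\subset G_{r/2}$, so all of them occur.

Choose a $\psi_b$-eigenvector $v_0\in\Lambda$, and let $f_0\in\Pi$ be the function supported on $E^\times G_{r/2}$ with $f_0(1)=v_0$. It is a $\theta$-eigenvector for $T$, and also for $\diag(1,\U_m)\subset G_{r/2+}$. Since $J=N(\PP^{m'})\,\diag(1,\U_m)\,T$, its projection to the $\theta$-eigenspace of $J$ is a positive multiple of
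\[
\int_{\PP^{m'}}\psi(-bc)\,\Pi(n(c))f_0\,dc.
\]
The value of this function at $1$ is a positive multiple of $v_0$, so it is nonzero.
\end{proof}

\subsection{Restriction to $\K$}

Each $\eta\in\X_d$ has depth less than $d\le2m$. So there is a $c_\eta\in\PP$, unique modulo $\PP^{m'}$, such that
\[
\eta(1+x)=\psi(bc_\eta x)\qquad\text{for all }x\in\PP^m.
\]
The map $\eta\mapsto c_\eta$ is a homomorphism from $\X_d$ to $\PP/\PP^{m'}$. Let $\cc\supseteq\PP^{m'}$ be the additive subgroup of $\PP$ that corresponds to its image.

\begin{theorem}\label{T:model}
The set $J^+=(J\cap\K)N(\cc)$ is a subgroup of $\K$. The formula
\[
\theta^+(j\,n(c))=\theta(j)\psi(bc),\qquad j\in J\cap\K,\ c\in\cc,
\]
defines a character of $J^+$, and $\tau_b(\Pi)\cong\Ind_{J^+}^\K\theta^+$.
\end{theorem}

\begin{proof}
Let $\eta\in\X_d$. We first show that $n(c_\eta)$ normalizes $J$ and conjugates $\theta$ to $\theta\eta$.

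By Proposition~\ref{P:induced}, $\Pi_d$ is the direct sum of lines $gL$, for $g\in\Kt/J$, where $J$ acts on $L$ by $\theta$. Since $\Pi_d\otimes\eta\cong\Pi_d$, there is also a $\theta\eta$-eigenvector $v$. On $\Kt_d$ we have $\theta\eta=\Psi_\Gamma$. The group $\Kt_d$ acts on $gL$ by this character only if $g$ centralizes $\Gamma/b$ modulo $\PP$, which implies $g\in\I$. By Lemma~\ref{L:J}, $H$ acts on the lines $gL$, for $g\in\I/J$, by distinct characters. So $v$ spans one of these lines, say with $g=\smat{1&c\\0&u}\in\M$. Its stabilizer $gJg^{-1}$ in $\I$ contains $J$. Hence $g$ normalizes $J$, and $\theta^g=\theta\eta$.

For $h\in H$ we have $\det h\equiv1+\Tr(h-1)$ modulo $\PP^d$, and so $\eta(\det h)=\psi(bc_\eta\Tr(h-1))$. Thus $g\Gamma g^{-1}$ and $\Gamma+bc_\eta$ define the same character of $H$. Comparing first columns as in Lemma~\ref{L:J} gives $c\equiv c_\eta$ modulo $\PP^{m'}$ and $u\in\U_m$. So $g\in n(c_\eta)H$, which proves the assertion.

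It follows that $N(\cc)$ normalizes $J\cap\K$ and fixes the restriction of $\theta$ to it. Also $\theta=\psi_b$ on $N\cap J=N(\PP^{m'})$. So $J^+$ is a group and $\theta^+$ is a character.

If $c_\eta\in\PP^{m'}$, the assertion gives $\theta\eta=\theta$, so $\eta$ is trivial on $\det J$. Conversely, a character trivial on $\det J\supseteq\U_m$ lies in $\X(\Pi_d)=\X_d$ and has $c_\eta\in\PP^{m'}$. Therefore
\[
|\X_d|=[\R^\times:\det J]\,[\cc:\PP^{m'}],\qquad\text{and so}\qquad[\K:J^+]=[\Kt:J]/|\X_d|.
\]
Now $\Ind_{J^+}^\K\theta^+\subseteq\Ind_{J\cap\K}^\K\theta\subseteq\Res_\K\Pi_d$, and the first of these has the degree of one irreducible component. Since $\theta^+=\psi_b$ on $N(\R)\cap J^+=N(\cc)$, it contains the character $\psi_b$ of $N(\R)$. So it is $\tau_b(\Pi)$.
\end{proof}

When $p$ is odd we have $\cc=\PP^{m'}$, and these are representations of Shalika's form. For $p=2$ the factor $N(\cc)$ is needed exactly when $\X_d$ contains a character of depth at least $d/2$.

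\begin{remark}
Any irreducible representation $\tau$ of $\K$ occurs in an irreducible quotient of $\cind_\K^\G\tau$. So Theorem~\ref{T:model} and Proposition~\ref{P:low} account for all irreducible representations of $\SL_2(\R)$, for every $k$.
\end{remark}

\section{Intertwining results}\label{S:intertwining}

Let $\pi$ and $\pi'$ have minimal lifts $\Pi$ and $\Pi'$. The symbols $\nu(d)$ and $C_d$ refer to $\Pi$.

\subsection{Common components of two representations}

\begin{theorem}\label{T:intertwining}
Suppose $\val(b)=-d$ and $\val(b')=-d'$, with $d>r$ and $d'>r'$. Then $\tau_b(\Pi)\cong\tau_{b'}(\Pi')$ if and only if $d=d'$, $b/b'\in C_d$, and there is a character $\eta$ of $\R^\times$ such that
\[
\omega'\eta^2=\omega\ \text{ on }\R^\times\qquad\text{and}\qquad\sigma'\otimes\eta\cong\sigma\ \text{ on }\W^{\nu(d)}.
\]
The last condition may be replaced by $\sw(\check\sigma\otimes\sigma'\otimes\eta)<2d$.
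\end{theorem}

\begin{proof}
Isomorphic components have the same depth, so assume $d=d'$. By Lemma~\ref{L:clifford}, $\Pi_d$ and $\Pi'_d$ have a common $\K$-component if and only if $\Pi_d\cong\Pi'_d\otimes\eta$ for some $\eta$. This forces $\ell(\eta)<d$, by Lemma~\ref{L:twist}. The displayed conditions also force $\ell(\eta)<d$, since $\sigma$ and $\sigma'$ are trivial on $\W^d$. By Theorem~\ref{T:layers}, the isomorphism is therefore equivalent to those conditions.

When it holds, $\tau_{b'}(\Pi')\cong\tau_{b'}(\Pi)$, since each is the unique component containing $\psi_{b'}$. By Proposition~\ref{P:high}, this is $\tau_b(\Pi)$ exactly when $b/b'\in C_d$. The final statement is Lemma~\ref{L:galois}.
\end{proof}

Thus there is a single threshold,
\[
\delta=\tfrac12\min\{\sw(\check\sigma\otimes\sigma'\otimes\eta)\mid\omega'\eta^2=\omega\text{ on }\R^\times\},
\]
which is infinite if $\pi$ and $\pi'$ have different central characters. In depth $d>r,r'$, the two packets have the same components if $d>\delta$, and no common component if $d\le\delta$. The remaining components are shared only in the obvious cases.

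\begin{proposition}
Suppose a component $\tau$ of $\pi_{\le r}$ occurs in $\pi'$. If $\pi$ is supercuspidal, then $\pi'\cong\pi$. If $\Pi=\one\times\chi$, then $\Pi'=\one\times\chi'$ with $\chi'=\chi^{\pm1}$ on $\R^\times$.
\end{proposition}

\begin{proof}
The first case follows from $\pi\cong\cind_\K^\G\tau$ and Frobenius reciprocity. In the second, $\tau$ has nonzero $N(\R)$-fixed vectors, and by the proof of Proposition~\ref{P:low} only the characters $\chi^{\pm1}$ of the diagonal torus occur on them. If $\Pi'=\one\times\chi'$, the claim follows by Frobenius reciprocity.

Suppose $\Pi'$ is supercuspidal. Then $\pi'_{\le r'}$ has no $N(\R)$-fixed vector, so $\tau\subset\Pi'_d$ with $r'<d\le r$. The $N(\R)$-fixed vectors of $\Pi'_d$ lie in $wE_d^0$, where the diagonal matrices with entries in $\U_d$ act trivially. This contradicts $\ell(\chi)=r\geq d$.
\end{proof}

\subsection{Components of large depth}

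Let $\zeta$ be a character of $\{\pm1\}$. Fix an extension $\omega_\zeta$ of $\zeta$ to $\R^\times$, taken to be trivial if $\zeta$ is trivial and of depth $e$ otherwise. For $b$ of valuation $-d$, with $d>2\ell(\omega_\zeta)$, put
\[
\mathcal N(\zeta,b)=\tau_b(\one\times\omega_\zeta).
\]
For this representation we may take $t=\Delta=0$ in Section~\ref{S:models}, and $\cc=\PP^{m'}$ by Proposition~\ref{P:count}(1). So $\mathcal N(\zeta,b)=\Ind_{J\cap\K}^\K\theta$ is built from $\omega_\zeta$ and the nilpotent element $\smat{0&0\\b&0}$. For $p=2$, the $\mathcal N(\one,b)$ are the positive-depth components of the depth-zero supercuspidal representations. They are therefore the representations $I(\one,u,d)$ of \cite{KN}.

\begin{theorem}\label{T:tail}
Let $\pi$ have depth $r$, central character $\zeta$ and minimal lift $\Pi$. Put $\ell=\ell(\omega)\le r$ and
\[
r^*=\max\{r,\ \ell+\min\{\ell,e\}\}.
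\]
\begin{enumerate}
\item If $d>2r^*$, the components of $\pi$ of depth $d$ are the $\mathcal N(\zeta,b)$ for $b\in O_d(\pi)/(\R^\times)^2\U_{\lrc{d/2}}$.
\item If $r<d\le2r^*$, no component of $\pi$ of depth $d$ occurs in a depth-zero representation of $\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=\ell+\min\{\ell,e\}$.

(1) If $\zeta$ is nontrivial, then $\omega(-1)=-1$, so $\ell\ge e$. In all cases, then, $\ell(\omega_\zeta)\le\ell$, and $\omega_\zeta\omega^{-1}$ is trivial on $\pm\U_{\ell+1}$. By Lemma~\ref{L:squares}, $x^2\in\U_{L+1}$ implies $x\in\pm\U_{\ell+1}$. Hence $\omega_\zeta\omega^{-1}=\eta^2$ for some character $\eta$ of $\R^\times/\U_{L+1}$.

Both $\sigma\otimes\eta$ and $\one\oplus\omega_\zeta$ have depth at most $r^*<d/2$, so both are trivial on $\W^{d/2}$. Since $s\le r$, Proposition~\ref{P:count}(1) gives $\nu(d)=d/2$ and $C_d=(\R^\times)^2\U_{\lrc{d/2}}$, for $\Pi$ and for $\one\times\omega_\zeta$. Theorems~\ref{T:main} and \ref{T:intertwining} now give the result.

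(2) For a representation of depth zero we have $\nu(d)=d/2$. So if such a component occurs in one, Theorem~\ref{T:intertwining} gives an $\eta$ such that $\omega\eta^2$ has depth zero and $\sigma\otimes\eta$ has depth less than $d/2\le r^*$. If $r^*=r$, this contradicts minimality. Otherwise $r^*=L>r$ and $\ell\ge1$. Then $\eta^2$ is nontrivial on $\U_\ell$, and the squares of elements of $\U_\ell$ lie in $\U_L$. So $\ell(\eta)\ge L>r$, and $\sigma\otimes\eta$ has depth at least $r^*$, which is again a contradiction.
\end{proof}

For odd $p$ we have $r^*=r$, which is the bound of \cite{Nevins2013,Nevins2011}. For $p=2$ the largest possible value, $r^*=r+\min\{r,e\}$, occurs whenever $\ell=r$. This is so for every principal series.

It is also so for every supercuspidal representation of positive integer depth. Indeed, in that case $\omega(1+x)=\psi(tx)$ for $x\in\PP^r$. The element $\p^r\Gamma_0$ generates the residue field of $E$, and in characteristic two such a generator has nonzero trace, so $\val(t)=-r$. In particular, if $k$ has characteristic two, the components of depth $d>r$ of all these representations come from depth zero exactly when $d>4r$.

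\end{document}
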